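\documentclass[aps,prd,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\kms}{\,{\rm km/s}}

\begin{document}

\title{Relic neutralinos and an absolute limit from WIMP direct searches}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Direct--detection bounds on the neutralino--nucleon cross section depend
on the WIMP velocity distribution, and it is generally held that this
dependence can be removed only by adding the neutrino signal from
annihilations in the Sun. We prove that direct detection suffices. When
the attraction of the Sun and the orbital motion of the Earth are
included, the smallest year--averaged halo integral over all
distributions is a step function. It equals about one third of the
isothermal value up to $\sqrt3$ times the orbital speed of the Earth, and
it vanishes beyond. A weaker bound holds at every instant. With stated
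floors on the efficiencies, the PandaX--4T and XENON1T event counts then
give limits for $m_\chi\geq34$ GeV which hold for every distribution and
need no annihilation: $2\times10^{-41}$ cm$^2$ at 50 GeV,
$9\times10^{-43}$ cm$^2$ at 100 GeV and $6\times10^{-44}$ cm$^2$ at 1 TeV.
\end{abstract}

\maketitle

A direct search constrains the neutralino only after a velocity
distribution function (DF) has been chosen for the WIMPs of the galactic
halo. Bottino, Donato, Fornengo and Scopel \cite{bdfs} met this problem
in their study of relic neutralinos with masses $m_\chi$ between 6 and 50
GeV. They found this population compatible with the DAMA modulation, and
partly in conflict with the CDMS bound for an isothermal halo. They
stressed that an exclusion would require an absolute limit, one that
survives a change of the DF, and they left its derivation open. The DAMA
effect has since been contradicted by other searches \cite{nai,global},
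but the problem remains: current assessments of light neutralinos
\cite{status} rest on xenon limits derived for the isothermal halo.

The halo--independent method of Fox, Liu and Weiner \cite{flw} compares
experiments with each other, but it does not bound the cross section,
because all WIMPs might be too slow to be seen. Ferrer, Ibarra and Wild
\cite{fiw} obtained a bound valid for every DF by decomposing the DF into
streams and assigning the slow ones to neutrino telescopes. This
approach, developed further in Refs.~\cite{ir,kks}, is the closest
earlier work. It assumes equilibrium between capture and annihilation in
the Sun, and a definite annihilation channel. Ref.~\cite{kks}, which
identifies the rest frames of the Earth and of the Sun, states that
existing direct searches alone can give no such bound. Upscattering by
cosmic rays \cite{bp} is insensitive to the DF, but probes only cross
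sections above about $10^{-31}$ cm$^2$. Recent work on slow WIMPs concerns
particular populations and future sensors \cite{ghp,cgty}.

In the present paper we show that slow WIMPs cannot hide from a direct
search, and we determine the largest threshold for which this is true.
The flow of a stream around the Sun, which is our tool, is classical
\cite{dc,sw}, and it has been used to study the annual modulation
\cite{focus}. What is new is its minimization over all DFs.

Notations are as follows. The scalar neutralino--nucleon cross section is
$\sigma$. The neutralino density far from the Sun is $\xi\rho_0$, with
$\rho_0=0.3$ GeV cm$^{-3}$. The target has mass $m_T$, mass number $A$
and form factor $F$. The reduced masses of the neutralino with the
nucleon and with the nucleus are $\mu_n$ and $\mu_T$, and
$\kappa\equiv2\mu_T^2/m_T$. The rate of elastic recoils of energy $E$, per
unit detector mass, is
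\begin{align}
\frac{dR}{dE}&=\frac{\rho_0\,\xi\sigma}{2m_\chi\mu_n^2}\,A^2F^2(E)\,
\eta\big(\sqrt{E/\kappa},t\big),\label{rate}\\
\eta(v,t)&=\int_{w\geq v}d^3w\,\frac{f_{\rm lab}(\vec w,t)}{w},
\end{align}
where $f_{\rm lab}$ is the distribution of the laboratory velocity
$\vec w$, in units of the density far from the Sun. By a DF we mean any
probability distribution for the asymptotic heliocentric velocity
$\vec u$, steady and uniform on the scale of the solar system, with
$0<u\leq U$. We take $U=800\kms$, the galactic escape speed plus the speed
of the Sun. No isotropy, smoothness or thermalization is assumed. WIMPs
bound to the Sun are not counted in $\rho_0$ and can only add events.

Consider first a pointlike Sun and a detector on a circular orbit of
speed $V=29.8\kms$, and let $\bar\eta$ be the yearly average of $\eta$. We
shall prove three properties.

1) For $v\leq\sqrt3\,V=51.6\kms$, every DF obeys
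\begin{equation}
\bar\eta(v)\geq\frac1{\sqrt{U^2+3V^2}}\simeq\frac{1}{802\kms},
\label{floor}
\end{equation}
and one DF attains this value within four parts in $10^6$.

2) For each $v>\sqrt3\,V$ there are DFs with $\eta(v,t)=0$ at all times.

3) For $v\leq\sqrt3\,V$, every DF obeys $\eta(v,t)>1/(240\,V)$ at every
instant.

Energy conservation alone guarantees only the speed
$(\sqrt2-1)V=12\kms$, which corresponds to recoil energies 17 times
smaller.

Since $\eta$ is linear in the DF, it is enough to prove the lower bounds
for a single stream $\vec u=u\hat z$. We use units in which $V$ and the
radius of the orbit are 1, so that $GM_\odot=1$. Let $\theta$ be the polar
angle measured from $\hat z$. The Kepler orbit with signed impact
parameter $b$ is
\begin{equation}
\frac1r=\frac{\sin\theta}{b}+\frac{1+\cos\theta}{u^2b^2}.
\label{orbit}
\end{equation}
Solving for $b$, one finds two branches through each point off the axis,
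\begin{equation}
b_\pm=\frac{r\sin\theta}{2}(1\pm Y),\quad
Y^2=1+\frac{4}{u^2r(1-\cos\theta)},
\label{branches}
\end{equation}
with $Y>1$. The velocity along $\hat\theta$ is $-ub/r$. The particles
which enter through a ring of width $db$ cross the cone of fixed $\theta$
within an interval $dr$. Their density $n$ therefore satisfies
$u|b\,db|=n\,(u|b|/r)\,r\sin\theta\,dr$, which gives the known result
\cite{sw}
\begin{equation}
n_\pm=\frac{1}{\sin\theta}\left|\frac{\partial b_\pm}{\partial r}\right|
=\frac{(Y\pm1)^2}{4Y}.
\label{dens}
\end{equation}
From Eq.~(\ref{orbit}) the radial velocity is
$\dot r=u\cos\theta-\sin\theta/(ub)$. At $r=1$ this can be written as
$u-\dot r_\pm=\frac u2(1-\cos\theta)(1\pm Y)$. It is convenient to define
\begin{equation}
D\equiv u\,(u-\dot r_+)=\frac{2}{Y-1}>0,
\label{D}
\end{equation}
in terms of which
\begin{equation}
n_-=\frac1{D(D+2)},\qquad n_+=1+n_->1 .
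\label{nD}
\end{equation}

Let $\beta$ be the ecliptic latitude of $\hat z$, and $\phi$ the longitude
of the Earth measured from that of $\hat z$. Then
$\cos\theta=\cos\beta\cos\phi$, so that $Y$ is even in $\phi$. The velocity
components of the two branches along the motion of the Earth are
\begin{equation}
p_\pm=-\frac u2(1\pm Y)\cos\beta\sin\phi,\quad p_-=-\frac{p_+}{D+1}.
\label{p}
\end{equation}
Both branches have heliocentric speed $s=\sqrt{u^2+2}$. Their laboratory
speeds thus satisfy
\begin{equation}
w_\pm^2=u^2+3-2p_\pm,\qquad s-1\leq w_\pm\leq s+1 .
\label{w}
\end{equation}
For $0\leq\phi\leq\pi$ one has $p_+\leq0$. Hence, for every stream,
\begin{equation}
n_+>1\ \ {\rm and}\ \ w_+>\sqrt3\quad\text{on half of the orbit}.
\label{half}
\end{equation}

To prove property (1), let $v\leq\sqrt3$ and distinguish two cases. If
$s\geq1+\sqrt3$, then $w_+\geq\sqrt3$ throughout the year. Since $p_+$ is
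odd in $\phi$, the yearly mean of $w_+^2$ is $u^2+3$, and the convexity of
$x^{-1/2}$ gives
\begin{equation}
\bar\eta(v)\geq\langle w_+^{-1}\rangle\geq(u^2+3)^{-1/2}\geq(U^2+3)^{-1/2}.
\end{equation}
If $s<1+\sqrt3$, then $w_+<2+\sqrt3$, and Eq.~(\ref{half}) gives
$\bar\eta(v)>1/(4+2\sqrt3)$. This exceeds $(U^2+3)^{-1/2}$, because
$U\simeq27$ in our units. Eq.~(\ref{floor}) follows.

Now take a stream directed along the pole of the ecliptic. It has
$p_\pm=0$ and $Y^2=1+4/u^2$, so that at all times
\begin{equation}
w_\pm=\sqrt{u^2+3},\qquad n_++n_-=\frac{u^2+2}{u\sqrt{u^2+4}}.
\end{equation}
For $u=U$ the total density is below $1+2/U^4<1+4\times10^{-6}$, which
completes the proof of property (1). For $v>\sqrt3$, the choice
$u^2<v^2-3$ leaves no particle with speed $v$ or larger. This proves
property (2).

Properties (1)--(2) tell exactly which experiments can set an absolute
limit. A detector running through the year sets one if and only if it is
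sensitive to some range of recoil energies below
\begin{equation}
E_*=3\kappa V^2=\frac{6\mu_T^2V^2}{m_T}.
\label{Estar}
\end{equation}
For xenon, $E_*$ is 0.6 keV at $m_\chi=50$ GeV and tends to 7.2 keV at
large masses. The isothermal halo has $\bar\eta\lesssim1/(270\kms)$. Below
$E_*$, therefore, {\it no DF can reduce the year--averaged spectrum to less
than about one third of the isothermal one}. The same holds for
spin--dependent scattering, which involves the same function $\eta$.

Actual exposures may cover only part of the year, and for them we need
property (3). Its origin is Eq.~(\ref{p}): when one branch moves with the
Earth, the other moves against it. We show that, for $v\leq\sqrt3$, every
stream at every instant satisfies either $w_+\geq v$, or else
\begin{gather}
\sqrt3<w_-<v+2\quad{\rm and}\nonumber\\
n_->\nu(v)\equiv\frac{256}{(36v^2+5)(36v^2+37)}.
\label{alt}
\end{gather}
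Suppose that $w_+<v$. Then Eq.~(\ref{w}) gives $p_+>(u^2+3-v^2)/2>0$, so
that $p_-<0$ and $w_->\sqrt3$. Also $w_-\leq s+1\leq w_++2<v+2$. To bound
the density, put $a=p_+-1$. Since $a$ and $\dot r_+$ are two orthogonal
components of $\vec w_+$, we have $\dot r_+^2\leq w_+^2-a^2$, while
Eq.~(\ref{w}) reads $u^2=w_+^2+2a-1$. Using
$-u\dot r_+\leq u^2/4+\dot r_+^2$ in Eq.~(\ref{D}), we obtain
\begin{align}
D&\leq\tfrac54u^2+\dot r_+^2
\leq\tfrac94w_+^2+\tfrac5{16}-\big(a-\tfrac54\big)^2\nonumber\\
&<\tfrac94v^2+\tfrac5{16}.
\end{align}
Eq.~(\ref{nD}) then yields $n_->\nu(v)$. For $v=\sqrt3$ the first
alternative gives $\eta>1/(s+1)>1/28$, and the second gives
$\eta>\nu(\sqrt3)/(2+\sqrt3)>1/240$. As $\eta$ does not increase with $v$,
property (3) is proved.

Before turning to the data we remove the idealizations, beginning with
the size of the Sun, whose radius is below 0.0048 in our units. An orbit
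of angular momentum $L$ has a perihelion $q$ given by $L^2=u^2q^2+2q$. The
$+$ branch has passed its perihelion only if $\dot r_+>0$. In that case
$\dot r_+<u$ by Eq.~(\ref{D}), so that $L^2=s^2-\dot r_+^2>2$ and $q>0.05$.
This branch never touches the Sun. The $-$ branch is needed only when
$w_+<v$. Since $D\leq u(u+s)\leq2u^2+1$, it then has
\begin{equation}
L\geq|p_-|>\frac{u^2+3-v^2}{4(u^2+1)}\geq0.1\quad{\rm for}\ v^2\leq2.6 .
\end{equation}
Here $s<v+1$ implies $u^2<5$, and hence $q>0.0048$. We shall use
Eq.~(\ref{alt}) only for $v^2\leq2.6$, where it holds for the real Sun.

Next come the true motion and the gravity of the Earth. At each instant
Eqs.~(\ref{half}) and (\ref{alt}) hold for an observer moving at the local
circular speed, which lies between 29.53 and $30.04\kms$. Because of the
eccentricity and of the Moon, the velocity of the Earth differs from that
of this observer by at most $0.52\kms$. The fall towards the Earth adds
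$(11.2\kms)^2$ to $w^2$, and the daily rotation changes $w$ by at most
$0.47\kms$. One checks by squaring that
\begin{equation}
\sqrt{(29.5\,v-0.52)^2+11.2^2}-0.47\geq29.5\,v
\end{equation}
for $v\leq2$. Our lower bounds on the speeds therefore remain true with
$V=29.5\kms$, the value used from now on. The upper bounds become
$w_+<833\kms$ and, in Eq.~(\ref{alt}), $w_-<111\kms$. The attraction of the
Earth cannot lower the densities.\footnote{On the scale of the Earth each
branch is a uniform flow. Among its trajectories which end at the
detector, the one of least action meets no caustic on its way, by
Jacobi's condition. The velocity field $\vec c$ around it is thus smooth
and irrotational, and $\Theta=\nabla\cdot\vec c$ obeys
$d\Theta/dt=-\sum_{ij}(\partial_ic_j)^2-4\pi G\rho_\oplus\leq0$. Since
$\Theta=0$ initially, $d\ln n/dt=-\Theta\geq0$. This is the argument of the
magnification theorem of gravitational lensing \cite{schneider}.} As is
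usual, we neglect the other planets and we take the Earth to be
transparent. The latter requires $\sigma\ll10^{-39}$ cm$^2$, as one sees by
treating the largest terrestrial column density, $1.1\times10^{10}$
g cm$^{-2}$, as iron.

Let us now derive the limits. Suppose that an experiment has exposure
$\mathcal E$, and that the product of its efficiency with $F^2$ is at
least $\epsilon_0$ for $E_1\leq E\leq E_2$. A branch of density $n$ and
speed $w$ contributes $n/w$ to $\eta$ for all $E\leq\kappa w^2$. Its
contribution to the energy integral is thus at least $\epsilon_0\,n\,h(w)$,
where
\begin{equation}
h(w)=\frac{\max\{0,\ \min(\kappa w^2,E_2)-E_1\}}{w}.
\end{equation}
The function $h$ first rises and then falls, so that its minimum on any
interval is at an endpoint. By Eq.~(\ref{alt}), for every stream and at
every instant, the sum of $n\,h(w)$ over the branches is at least
\begin{equation}
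S=\min\big\{h(vV),\,h(833),\,\nu\,h(\sqrt3V),\,\nu\,h(111)\big\},
\label{S1}
\end{equation}
with $\nu=\nu(v)$ and speeds in km/s. Any $v^2\leq2.6$ is allowed, and we
choose $\kappa(vV)^2=1.05\,E_1$. If only the exposure falling in the half
orbit of Eq.~(\ref{half}) is counted, one may use instead
\begin{equation}
S=\min\big\{h(\sqrt3V),\,h(833)\big\}.
\label{S2}
\end{equation}
In both cases Eq.~(\ref{rate}) shows that the expected number of signal
events obeys, for every DF,
\begin{equation}
N\geq6.5\times10^{40}\;
\frac{A^2\,\epsilon_0\,\mathcal E\,S}{m_\chi\mu_n^2}\;\xi\sigma ,
\label{N}
\end{equation}
with masses in GeV, $\mathcal E$ in kg day, $S$ in keV/(km/s) and $\sigma$
in cm$^2$. We subtract no background and require $N\leq N_{90}$, the 90\%
C.L. Poisson upper limit for the observed count. Xenon is treated as a
single nucleus with $A=131.3$ and $m_T=122.3$ GeV.

We employ three data sets. The first two come from the solar--neutrino
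search of PandaX--4T \cite{pandax}. The ionization--only sample (I) has
332 events in 1.04 tonne year, so that $N_{90}=357$. The paired sample
(II) has 3 events in 1.20 tonne year, so that $N_{90}=6.68$. The
Collaboration reports that the total efficiencies reach 1\% at
$E_1=0.33$ keV and $E_1=1.1$ keV, respectively. We assume that throughout
the runs they stay above 1\% up to $E_2=1.1$ keV and $E_2=2$ keV. Since
$F^2>0.9$ at these energies, $\epsilon_0=0.009$. For both samples we use
Eq.~(\ref{S1}), which needs no information on the dates of the runs.

The third set (III) is the 0.9 tonne reference region of XENON1T
\cite{xenon}, with 2 events and $N_{90}=5.32$. The main run collected 246.7
live days within 372 calendar days. Any half of the orbit lasts at least
178.7 days, and so contains at least $246.7+178.7-372>53$ live days. We may
therefore use Eq.~(\ref{S2}) with $\mathcal E=900\times53$ kg day. We adopt
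$\epsilon_0=0.1$ between $E_1=4.9$ keV, the lower edge of the region of
interest, and $E_2=20$ keV. The reference region accepts about 48\% of the
nuclear recoils, so this floor corresponds to a total efficiency of 27\%
at $E_1$ and 58\% at $E_2$. The three floors are inputs of our analysis, and
each limit scales as $1/\epsilon_0$.

\begin{table}
\caption{Upper limits at 90\% C.L. on $\xi\sigma$, valid for every DF, from
Eq.~(\ref{N}). The mass is in GeV, $E_*$ in keV (for $V=29.5\kms$), $S$ in
keV/(km/s) and $\xi\sigma$ in cm$^2$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{rccccc}
$m_\chi$ & set & $E_*$ & $\nu$ & $S$ & limit\\ \hline
40   & I   & 0.432 & 0.0226 & $4.48\cdot10^{-5}$ & $7.1\cdot10^{-41}$\\
50   & I   & 0.598 & 0.0381 & $1.99\cdot10^{-4}$ & $2.0\cdot10^{-41}$\\
70   & I   & 0.941 & 0.0745 & $5.17\cdot10^{-4}$ & $1.1\cdot10^{-41}$\\
100  & II  & 1.438 & 0.0225 & $1.49\cdot10^{-4}$ & $8.8\cdot10^{-43}$\\
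200  & II  & 2.736 & 0.0613 & $4.96\cdot10^{-4}$ & $5.4\cdot10^{-43}$\\
500  & II  & 4.587 & 0.124  & $1.00\cdot10^{-3}$ & $6.7\cdot10^{-43}$\\
1000 & III & 5.641 & --     & $1.45\cdot10^{-2}$ & $6.1\cdot10^{-44}$\\
2000 & III & 6.310 & --     & $1.81\cdot10^{-2}$ & $9.7\cdot10^{-44}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

The results are displayed in Table~\ref{tab}. Set I satisfies the
condition $E_1<E_*$ for $m_\chi\geq34$ GeV, so that it reaches the upper
part of the light population of Ref.~\cite{bdfs}.\footnote{Between 34 and
38 GeV our choice of $v$ exceeds the range $v^2\leq2.6$. There the bound
rests on Eq.~(\ref{half}) and needs live time spread over more than half
of the orbit, so we quote numbers only from 40 GeV.} To our knowledge these
are the first limits on the scattering of halo WIMPs which hold for every
DF and use direct detection alone. They apply unchanged when annihilation
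today is suppressed, as for a neutralino which annihilates in the $p$ wave
or owes its abundance to coannihilation. The bounds of
Refs.~\cite{fiw,ir,kks} weaken or disappear in those cases. For comparison,
Ref.~\cite{fiw} obtained at 1 TeV, from earlier data, about $10^{-43}$
cm$^2$ for annihilation into $W^+W^-$ and $10^{-42}$ cm$^2$ for $b\bar b$. We
do not claim to improve at every mass on the bounds which assume efficient
annihilation.

For the lightest neutralinos, between 6 and 25 GeV, we obtain no limit
from these data, and property (2) shows that no analysis of xenon recoils
above 0.33 keV could give one. The 30 eV threshold of CRESST--III
\cite{cresst} is low enough. However, with 441 events in 5.7 kg day, our
counting argument would reach only cross sections for which the Earth is
no longer transparent. Eqs.~(\ref{S2})--(\ref{N}) do tell what is needed.
Take one kilogram of silicon ($A=28$, $m_T=26.2$ GeV), sensitive from 20 eV
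to 6 keV and running for a full year, so that $\mathcal E=178$ kg day may be
used. For $\xi\sigma=10^{-41}$ cm$^2$, a value typical of that population,
the expected signal is at least $14\,\epsilon_0$, $23\,\epsilon_0$ and
$29\,\epsilon_0$ events at $m_\chi=6$, 10 and 25 GeV, whatever the DF.

In conclusion, the absolute limit asked for in Ref.~\cite{bdfs} exists,
and it holds over all DFs, including the non--thermal streams singled out
there as a source of uncertainty. It requires a threshold below
$6\mu_T^2V^2/m_T$. This condition is also sufficient, and xenon detectors
already meet it for masses above a few tens of GeV.

We remark, finally, that the numbers of Table~\ref{tab} are well short of
what the data contain, since we have replaced the efficiency curves by low
flat floors and have counted every event as signal. With its full response
and its calendar of live time, a Collaboration can obtain the optimal
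counting limit by minimizing the signal, computed from Eqs.~(\ref{dens})
and (\ref{w}), over the three components of $\vec u$.

\begin{thebibliography}{99}

\bibitem{bdfs} A. Bottino, F. Donato, N. Fornengo and S. Scopel,
Phys. Rev. D {\bf 69}, 037302 (2004), hep-ph/0307303.

\bibitem{nai} N. Carlin {\it et al.} (ANAIS--112 and COSINE--100),
arXiv:2503.19559.

\bibitem{global} M. Heikinheimo, S. Sassi, A. Stendahl, K. Tuominen and
N. Zimmermann, arXiv:2611.04890.

\bibitem{status} R. K. Barman, G. B\'elanger, B. Bhattacherjee,
R. M. Godbole and R. Sengupta, Phys. Rev. Lett. {\bf 131}, 011802 (2023);
X. Wang and M. Abdughani, arXiv:2602.14088;
Z. Bao, S. Bisal and J. Cao, arXiv:2610.10219.

\bibitem{flw} P. J. Fox, J. Liu and N. Weiner,
Phys. Rev. D {\bf 83}, 103514 (2011).

\bibitem{fiw} F. Ferrer, A. Ibarra and S. Wild,
JCAP {\bf 09} (2015) 052, arXiv:1506.03386.

\bibitem{ir} A. Ibarra and A. Rappelt, arXiv:1703.09168.

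\bibitem{kks} S. Kang, A. Kar and S. Scopel,
JCAP {\bf 03} (2023) 011, arXiv:2212.05774.

\bibitem{bp} T. Bringmann and M. Pospelov,
Phys. Rev. Lett. {\bf 122}, 171801 (2019).

\bibitem{ghp} R. Garani, T. Hambye and J. Pe\~narrubia, arXiv:2612.35644.

\bibitem{cgty} M. Chen, G. B. Gelmini, V. Takhistov and K. Yasuda,
arXiv:2606.25129.

\bibitem{dc} J. M. A. Danby and G. L. Camm,
Mon. Not. R. Astron. Soc. {\bf 117}, 50 (1957).

\bibitem{sw} P. Sikivie and S. Wick,
Phys. Rev. D {\bf 66}, 023504 (2002), astro-ph/0203448.

\bibitem{focus} S. K. Lee, M. Lisanti, A. H. G. Peter and B. R. Safdi,
Phys. Rev. Lett. {\bf 112}, 011301 (2014);
E. Del Nobile, G. B. Gelmini and S. J. Witte, arXiv:1505.07538.

\bibitem{schneider} P. Schneider, Astron. Astrophys. {\bf 140}, 119 (1984).

\bibitem{pandax} Z. Bo {\it et al.} (PandaX), arXiv:2407.10892.

\bibitem{xenon} E. Aprile {\it et al.} (XENON),
Phys. Rev. Lett. {\bf 121}, 111302 (2018), arXiv:1805.12562.

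\bibitem{cresst} A. H. Abdelhameed {\it et al.} (CRESST),
Phys. Rev. D {\bf 100}, 102002 (2019), arXiv:1904.00498.

\end{thebibliography}

\bigskip
\noindent{\sc Note.} The value of 34 GeV in the abstract is the kinematic
reach of the PandaX--4T threshold. The numerical limits established here
start at 40 GeV.

\end{document}
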